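\documentclass{lmcs}
\keywords{bisimulation metric, bicausal optimal transport, sample complexity,
Markov chains, Markov decision processes, Markovian coupling}
\usepackage{amsmath,amssymb,hyperref}
\renewcommand{\epsilon}{\varepsilon}
\def\cD{\mathcal{D}}
\def\cK{\mathcal{K}}
\def\cR{\mathcal{R}}
\def\E{\mathbb{E}}
\def\one{\mathbf{1}}
\def\TV{\mathrm{TV}}
\def\Var{\mathrm{Var}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Sample Complexity of Bisimulation Metrics]
{Sample Complexity of Bisimulation Metrics\\ via the Race Lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bisimulation metrics are the standard way to quantify how differently two
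probabilistic systems behave. They are defined from transition probabilities,
which often have to be estimated, and it has been open how many sampled
transitions this takes. For Markov chains observed through sample streams, the
best published bound is of order $n^3H^2/\epsilon^2$, for $n$ states, effective
horizon $H$ and accuracy $\epsilon$.

We determine the answer up to logarithmic factors. Markov chains need
$n^2H/\epsilon^2$ samples from a generative model, and $n^2H^{3/2}/\epsilon^2$
samples from streams or trajectories. Systems with $A\ge2$ actions need
$n^2AH^2/\epsilon^2$ samples from a generative model. The lower bounds assume
$\epsilon=O(1/\log^2n)$ and, for streams, $n=\Omega(\log^4H)$.

The upper bounds for chains come from a law of total variance for the distance
obtained by replacing optimal transport with a race of exponential clocks. The
exponent $3/2$ is attained by a small renewal chain whose copies no Markovian
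coupling can reliably bring together.
\end{abstract}

\maketitle

\section{Introduction}

Behavioural distances for probabilistic systems have been studied for more than
twenty-five years. They were introduced in concurrency theory, by Desharnais et
al.~\cite{DGJP04} and by van Breugel and Worrell~\cite{vBW05}, as a quantitative
version of bisimilarity. Ferns et al.~\cite{FPP04} adapted them to Markov decision
processes, where they are known as bisimulation metrics and are now used to learn
state representations~\cite{ZMC21}. For Markov chains, the same distances arise as
bicausal optimal transport~\cite{Mou21,OMN22}, a connection made explicit by Calo
et al.~\cite{CJN24}.

Much is known about computing these distances from given transition
probabilities~\cite{CvBW12,CJN24}. Less is known about estimating them from data.
Ferns et al.~\cite{FCPP06} proposed to substitute empirical transition
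probabilities, and Tao et al.~\cite{TXY25} bounded the number of samples that this
needs when every state can be sampled at will, that is, with a \emph{generative
model}. Calo et al.~\cite{CJN25} treated \emph{sample streams}, in which a
transition is seen only as often as the chain takes it. Let $\gamma$ be the
discount factor, let $H=1/(1-\gamma)$, and normalise distances to $[0,1]$. Their
algorithm estimates the distance between two $n$-state chains to within $\epsilon$
from $\widetilde O(n^3H^2/\epsilon^2)$ samples. They note that the dependence on
$\epsilon$ is optimal. The right dependence on $n$ and $H$ has remained open, in
both models.

The factor $H^2$ has a simple explanation. An error $\delta$ in the transition
probabilities can be incurred at each of about $H$ steps, which suggests that
$\delta$ must be of order $\epsilon/H$. For value functions this reasoning is
wasteful: Azar et al.~\cite{AMK13} reduce $H^2$ to $H$ by a law of total variance.
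A bisimulation metric is itself the value of a control problem, whose controls are
couplings. However, a coupling of the true transitions is not a coupling of the
estimated ones, so their argument does not carry over. Moreover, Beiglb\"ock and
Zona~\cite{BZ25} have shown that for bicausal couplings Pinsker's inequality really
does lose the square root of the horizon.

To see what can happen, consider a chain that tosses a fair coin at every step and
shows the result, and compare it with a chain whose coin has bias $\delta$. A
coupling of the two disagrees with probability $\delta$ at each step, but it
recovers at the next one, so their distance is about $\delta$. Now add a second
action that freezes the coin. Every disagreement can then be made permanent, and
the distance grows to about $H\delta$; see Example~\ref{ex:coin}. The question is
how much of this permanence a chain can achieve without actions.

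We answer this question. Up to logarithmic factors, the optimal numbers of samples
are as follows.
\begin{center}
\begin{tabular}{lllll}
\hline
Systems & Sampling & Samples & Upper bound & Lower bound\\
\hline
chains & generative & $n^2H/\epsilon^2$
  & Theorem~\ref{thm:gen-upper} & Theorem~\ref{thm:gen-lower}\\
chains & streams & $n^2H^{3/2}/\epsilon^2$
  & Theorem~\ref{thm:str-upper} & Theorem~\ref{thm:str-lower}\\
$A\ge2$ actions & generative & $n^2AH^2/\epsilon^2$
  & Proposition~\ref{prop:crude} & Theorem~\ref{thm:gen-lower}\\
\hline
\end{tabular}
\end{center}
The middle line is the main result of the paper. The last line shows that the
saving known for value functions is impossible for bisimulation metrics as soon as
there are two actions.

For the upper bounds we change the lifting of distances to distributions. This is
a known way to obtain new behavioural distances: see~\cite{BBKK18} for a general
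framework, \cite{CKPR21} for the independent coupling and~\cite{DS26} for the
L\'evy-Prokhorov lifting. We use the coupling given by a race of exponential
clocks, also called the Gumbel coupling~\cite{AS19}. The resulting distance
dominates the Kantorovich one and satisfies a law of total variance,
Theorem~\ref{thm:variance}. For the lower bounds we use moment matching, the
standard method for non-smooth functionals~\cite{LNS99,CL11,VV11,CJKL22}. The new
ingredient there is a chain with polylogarithmically many states that makes about
$\sqrt H$ random choices, and in which a disagreement at any one of them has a
constant probability of being permanent.

\section{The objects of study}

For a finite set $S$, let $\cD S$ be the set of probability distributions on $S$.
We write $pf$ for the expectation of $f$ under $p$, $\TV$ for the total variation
distance, and $\chi^2(p'\|p)=\sum_z(p'(z)-p(z))^2/p(z)$, with $0/0=0$.

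A \emph{system} on $S$ is a family of maps $\tau_a\colon S\to\cD S$, indexed by a
set of $A$ actions. If $A=1$ it is a \emph{Markov chain}. We denote chains by $P$
and $Q$, and write $P_x$ for the distribution of the successor of $x$.

Throughout, $\gamma\in[\frac12,1)$, so that $H=1/(1-\gamma)\ge2$. Also $n\ge2$ and
$\epsilon\in(0,1)$, and $\log$ is to base $2$. The constants in $O(\cdot)$ and
$\Omega(\cdot)$ are absolute, and $C$ denotes a sufficiently large absolute
constant.

\subsection{The bisimulation distance}

The Kantorovich lifting of $d\colon S\times T\to[0,1]$ is
\[
\cK(d)(p,p')=\min\Big\{\sum_{x,y}\omega(x,y)\,d(x,y)\ \Big|\ \omega
\text{ is a coupling of }p\text{ and }p'\Big\}.
\]

\begin{definition}
Let $\tau$ and $\sigma$ be systems on $S$ and $T$ with the same actions, and let
$c_a\colon S\times T\to[0,1]$ be costs. The \emph{bisimulation distance}
$d_{\tau,\sigma}$ is the unique fixpoint of the monotone $\gamma$-contraction
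\[
\Delta(d)(x,y)=\max_a\big[(1-\gamma)c_a(x,y)
 +\gamma\,\cK(d)(\tau_a(x),\sigma_a(y))\big].
\]
If $S=T$ and $c_a(x,y)=\one[x\ne y]$, we denote it by $e_{\tau,\sigma}$.
\end{definition}

If $\sigma=\tau$ and the cost is the absolute difference of rewards, this is the
metric of~\cite{FPP04}. For chains it is the distance estimated in~\cite{CJN25}.

A \emph{Markovian coupling} of chains $P$ and $Q$ is a chain $(X_t,Y_t)$ on pairs
whose transition from $(x,y)$ is a coupling of $P_x$ and $Q_y$. It is
standard~\cite{Mou21} that
\begin{equation}\label{eq:coupling}
d_{P,Q}(x,y)=\min\ (1-\gamma)\sum_{t\ge0}\gamma^t\,\E_{x,y}\,c(X_t,Y_t),
\end{equation}
where the minimum is over Markovian couplings. It is attained, for all pairs at
once, by using at each pair a coupling that is optimal for $\cK(d_{P,Q})$.

\begin{example}\label{ex:coin}
Let $S=\{0,1\}$, $P_x=(\frac12,\frac12)$ and
$Q_x=(\frac12+\delta,\frac12-\delta)$ with $\delta>0$. The number
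$f=e_{P,Q}(x,x)$ satisfies $f=\gamma(f+(1-\gamma)\delta)$, so $f=\gamma\delta$.
Now add to both systems an action that leaves the state unchanged. Distinct states
are then at distance $1$. Hence $f=\gamma(\delta+(1-\delta)f)$, that is,
$f=\gamma H\delta/(1+\gamma H\delta)$.
\end{example}

The distance $e$ controls the estimation error for all costs at once.

\begin{lemma}\label{lem:triangle}
Suppose that the costs between three systems satisfy
$c^{13}_a(x,z)\le c^{12}_a(x,y)+c^{23}_a(y,z)$ for all $a,x,y,z$. Then the three
distances satisfy the same inequality. In particular, for systems $\tau,\hat\tau$
on $S$ and $\sigma,\hat\sigma$ on $T$,
\begin{equation}\label{eq:plug}
|d_{\hat\tau,\hat\sigma}(x,y)-d_{\tau,\sigma}(x,y)|
\le e_{\hat\tau,\tau}(x,x)+e_{\hat\sigma,\sigma}(y,y).
\end{equation}
\end{lemma}

\begin{proof}
If three functions satisfy the inequality, then so do their Kantorovich liftings,
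by gluing optimal couplings. Hence so do their images under the three functionals.
Iterate from $0$ and pass to the limit. For~\eqref{eq:plug}, replace one system at
a time, using $c_a(x,z)\le\one[x\ne y]+c_a(y,z)$ and its mirror image.
\end{proof}

\subsection{Sampling models}

Let $P$ be a chain with initial state $x_0$, and let $\mu_t$ be the law of $X_t$.
The \emph{occupancy measure} is $\nu=(1-\gamma)\sum_t\gamma^t\mu_t$. We also put
$q(x)=\E\gamma^{T_x}$, where $T_x\in[0,\infty]$ is the hitting time of $x$. Note
that $q(x)\le H\nu(x)$.

\begin{definition}
An \emph{estimator} is given $\gamma$, the costs, and samples from two unknown
systems with at most $n$ states each. For every such pair of systems it must
succeed with probability at least $2/3$.
\begin{enumerate}
\item In the \emph{generative model}, a sample is a draw from $\tau_a(x)$ or
$\sigma_a(y)$, with the state and action chosen adaptively. Success means
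estimating all the values $d_{\tau,\sigma}(x,y)$ to within $\epsilon$.
\item In the \emph{stream model}, the systems are chains with initial states $x_0$
and $y_0$. Success means estimating $d_{P,Q}(x_0,y_0)$ to within $\epsilon$. From
each chain we get either $M$ independent transitions $(x,z)$ with law
$\nu(x)P(x,z)$, or $M/H$ independent \emph{episodes}. An episode is a trajectory
from the initial state that stops after each transition with probability
$1-\gamma$. Both count as $M$ samples.
\end{enumerate}
\end{definition}

Independent transitions are the setting of~\cite{CJN25}. Our results on streams
hold for both variants.

We first record what the usual contraction argument gives,
cf.~\cite{FCPP06,TXY25}.

\begin{proposition}\label{prop:crude}
In the generative model, $O(nA(n+\log A)H^2/\epsilon^2)$ samples suffice.
\end{proposition}

\begin{proof}
Let $\hat\tau$ be the empirical system built from $N$ samples per state and action.
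Put $\delta=\max_{x,a}\TV(\hat\tau_a(x),\tau_a(x))$ and
$f=\max_xe_{\hat\tau,\tau}(x,x)$. Maximal couplings give $f\le\gamma(f+\delta)$, so
$f\le H\delta$. Each total variation distance has mean at most $\sqrt{n/N}$. By
McDiarmid's inequality, it exceeds its mean by $t$ with probability at most
$\exp(-2Nt^2)$. So for $N=O((n+\log A)H^2/\epsilon^2)$ we have $f\le\epsilon/2$
with probability at least $5/6$. Do the same for $\sigma$ and
apply~\eqref{eq:plug}.
\end{proof}

\section{The race lifting}

The proof above charges the full cost $1$ whenever the true and the estimated
system move to different states. For a chain, the right charge is the distance
between these two states. We will show that the successors of a state cannot be
both numerous and far apart very often. Optimal couplings are hard to use for this,
because they are chosen separately for each pair of states. We replace them with a
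single coupling of all states.

\subsection{The race distance on distributions}

Let $(E_z)_{z\in S}$ be independent exponential variables of mean $1$. For
$p\in\cD S$, the \emph{winner} $W(p)$ is the point $z$ of the support of $p$ that
minimises $E_z/p(z)$. It has law $p$.

\begin{definition}
The \emph{race lifting} of $d\colon S\times S\to[0,1]$ is
$\cR(d)(p,p')=\E\,d(W(p),W(p'))$.
\end{definition}

\begin{example}
Let $d(x,y)=\one[x\neq y]$, $p=(\frac12,\frac12,0)$ and $p'=(0,\frac12,\frac12)$.
The winners agree exactly when $E_2$ is the smallest of the three variables. So
$\cR(d)(p,p')=\frac23$, whereas $\cK(d)(p,p')=\frac12$.
\end{example}

\subsection{The race distance on Markov chains}

For the rest of this section, fix a chain $P$ on a set $S$ of at most $n$ states,
with initial state $x_0$. Let $F$ be the random map $F(x)=W(P_x)$.

\begin{definition}
The \emph{race distance} $\rho$ is the unique solution of
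\begin{equation}\label{eq:rho}
\rho(x,y)=(1-\gamma)\one[x\ne y]+\gamma\,\cR(\rho)(P_x,P_y).
\end{equation}
The \emph{weight} of a transition is $w(x,z)=\sum_{z'}P(x,z')\rho(z,z')$.
\end{definition}

Thus $w(x,z)$ is the mean distance from $z$ to a fresh successor of $x$.

\begin{lemma}\label{lem:rho}
There is a random map $G\colon S\to S$ with $\rho(x,y)=\Pr[G(x)\ne G(y)]$. In
particular, $\rho$ is a pseudometric bounded by $1$. Moreover $e_{P,P}\le\rho$.
\end{lemma}

\begin{proof}
Let $G$ be the composition of $T$ independent copies of $F$, where $T$ is
independent of them and $\Pr[T=t]=(1-\gamma)\gamma^t$ for $t\ge0$. Conditioning on
whether $T=0$, and then on the first map, shows that $\Pr[G(x)\ne G(y)]$
solves~\eqref{eq:rho}. The last claim follows from~\eqref{eq:coupling}, since
$\rho$ is the cost of the Markovian coupling $(x,y)\mapsto(F(x),F(y))$.
\end{proof}

For $\mu\in\cD S$, $z\in S$ and $u\in(0,1)$, define
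\[
g^\mu_z(u)=\sum_x\mu(x)\,w(x,z)\,\one[P(x,z)>u],\qquad
\Gamma(\mu)=\sum_z\int_0^1g_z^\mu(u)^2\,du .
\]
The next lemma says that $\Gamma(\mu)$ bounds from below what the race gains, in
one step, over the independent coupling. We write $\rho(\mu,\mu)$ for
$\sum_{x,y}\mu(x)\mu(y)\rho(x,y)$.

\begin{lemma}\label{lem:gain}
For every $\mu\in\cD S$,
\[
\rho(\mu P,\mu P)-\sum_{x,y}\mu(x)\mu(y)\,\cR(\rho)(P_x,P_y)\ \ge\ \tfrac12\Gamma(\mu).
\]
\end{lemma}

\begin{proof}
Take $G$ as in Lemma~\ref{lem:rho}, independent of $F$. For $V\subseteq S$ put
$Y_V=\mu(F^{-1}(V))$, so that $\E Y_V=(\mu P)(V)$. Let $V$ range over the fibres of
$G$. The left-hand side equals
\[
\E_G\Big[\Big(1-\sum_V(\E_FY_V)^2\Big)-\Big(1-\sum_V\E_FY_V^2\Big)\Big]
=\E_G\sum_V\Var_F(Y_V).
\]
Fix $G$ and a fibre $V$. The $E_z$ are independent, so the centred functions of
different $E_z$ form orthogonal subspaces. By Bessel's inequality,
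\[
\Var(Y_V)\ge\sum_{z\in V}\Var\big(\E[Y_V\mid E_z]\big).
\]

Fix $z\in V$, and put $p_x=P(x,z)$ and $v_x=1-P_x(V)$. Suppose that $0<p_x<1$. The
minimum of $E_{z'}/P(x,z')$ over $z'\ne z$ is exponential with rate $1-p_x$, and it
is independent of the point where it is attained. Therefore
\[
\Pr[F(x)\notin V\mid E_z]=\frac{v_x}{1-p_x}\,(1-Z_x),
\qquad Z_x=\exp\Big(-E_z\frac{1-p_x}{p_x}\Big).
\]
If $p_x\in\{0,1\}$, this conditional probability is constant and $v_xp_x=0$. From
$\E\exp(-sE_z)=1/(1+s)$ we get $\E Z_x=p_x$ and
\[
\mathrm{Cov}(Z_x,Z_y)=\frac{p_xp_y}{p_x+p_y-p_xp_y}-p_xp_y
=\frac{p_xp_y(1-p_x)(1-p_y)}{p_x+p_y-p_xp_y}.
\]
Since $p_xp_y/(p_x+p_y)\ge\frac12\min(p_x,p_y)$, it follows that
\begin{align*}
\Var\big(\E[Y_V\mid E_z]\big)
&\ge\frac12\sum_{x,y}\mu(x)\mu(y)\,v_xv_y\min(p_x,p_y)\\
&=\frac12\int_0^1\Big(\sum_x\mu(x)\,v_x\,\one[p_x>u]\Big)^2du .
\end{align*}

Now keep $z$ fixed and let $G$ vary, with $V$ the fibre that contains $z$. Then
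$\E_Gv_x=w(x,z)$. By Jensen's inequality, the expectation of the last line is at
least $\frac12\int_0^1g_z^\mu(u)^2du$. Summing over $z$ completes the proof.
\end{proof}

Distances are bounded by $1$, so these gains cannot accumulate for long. This is
the announced law of total variance.

\begin{theorem}\label{thm:variance}
For every Markov chain and every initial state, $\Gamma(\nu)\le4/H$.
\end{theorem}

\begin{proof}
Let $a_t=\rho(\mu_t,\mu_t)\in[0,1]$. By~\eqref{eq:rho} and Lemma~\ref{lem:gain},
\[
a_t\le(1-\gamma)+\gamma\big(a_{t+1}-\tfrac12\Gamma(\mu_t)\big).
\]
Multiply by $\gamma^t$ and sum over $t$. The terms $\gamma^ta_t$ telescope, which
leaves $\frac\gamma2\sum_t\gamma^t\Gamma(\mu_t)\le1$. As $g_z^\mu$ is linear in
$\mu$, the function $\Gamma$ is convex. Hence
$\Gamma(\nu)\le(1-\gamma)\sum_t\gamma^t\Gamma(\mu_t)\le2(1-\gamma)/\gamma\le4/H$.
\end{proof}

We use the theorem through two consequences, one for each sampling model.

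\begin{corollary}\label{cor:sums}
Let $\lambda=1+\sqrt{\ln(nH)}$. Then
\begin{align}
\sum_{x,z}\nu(x)\,w(x,z)\sqrt{P(x,z)}&\le\lambda\sqrt{n/H},\label{eq:sum1}\\
\sum_{x,z}w(x,z)\sqrt{\nu(x)P(x,z)}&\le2n\sqrt\lambda\,H^{-1/4}.\label{eq:sum2}
\end{align}
\end{corollary}

\begin{proof}
The left-hand side of~\eqref{eq:sum1} is $\sum_z\int_0^1g^\nu_z(u)\,du/(2\sqrt u)$.
Since $g_z^\nu\le1$, the range $u\le1/(nH)$ contributes at most $\sqrt{n/H}$. By
Cauchy-Schwarz, the rest contributes at most $\frac12\sqrt{n\ln(nH)\Gamma(\nu)}$.
Now apply Theorem~\ref{thm:variance}.

For~\eqref{eq:sum2}, let $s=\lambda/\sqrt H$. Since $\sum_z\sqrt{P(x,z)}\le\sqrt n$,
the states with $\nu(x)<s/n$ contribute at most $n\sqrt s$. The other states
satisfy $\sqrt{\nu(x)}\le\nu(x)\sqrt{n/s}$, so by~\eqref{eq:sum1} they contribute
at most $n\lambda/\sqrt{sH}=n\sqrt s$.
\end{proof}

\subsection{The empirical chain}

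We next bound the effect of changing $P$ into another chain $Q$. It matters that
$\nu$, $q$ and $w$ in the following statement all refer to $P$. The passage from
$Q$ to $P$ in the proof is a one-step form of a known multiplicative change of
measure, cf.~\cite{FKQR21}.

\begin{lemma}\label{lem:perturb}
Let $Q$ be a chain on $S$ and let $B\subseteq S$. Suppose that
$\chi^2(Q_x\|P_x)<\infty$ for $x\notin B$. Then
\[
e_{Q,P}(x_0,x_0)\le2\sum_{x\in B}q(x)+3H\sum_{x\notin B}\nu(x)\beta(x),
\]
where $\beta(x)=\sum_z|Q(x,z)-P(x,z)|\,w(x,z)+\chi^2(Q_x\|P_x)$.
\end{lemma}

\begin{proof}
Let $f(x)=e_{Q,P}(x,x)$. Fix $x\notin B$ and write $f(x)=\gamma k$, where
$k=\cK(e_{Q,P})(Q_x,P_x)\le1$. By Lemmas~\ref{lem:triangle} and~\ref{lem:rho},
$e_{Q,P}(z,z')\le f(z)+\rho(z,z')$. The triangle inequality for $\rho$ also gives
$\rho(z,z')\le w(x,z)+w(x,z')$. So a maximal coupling of $Q_x$ and $P_x$ shows that
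\[
k\le Q_xf+\sum_z|Q(x,z)-P(x,z)|\,w(x,z).
\]
Let $v$ be the variance of $f$ under $P_x$. By Cauchy-Schwarz,
\[
Q_xf-P_xf\le\sqrt{v\,\chi^2(Q_x\|P_x)}\le v/3+\chi^2(Q_x\|P_x).
\]
Hence $k\le P_xf+v/3+\beta(x)$.

The function $\psi(t)=t+t^2$ is increasing and $3$-Lipschitz on $[0,1]$, and
$\psi(\gamma t)\le\gamma\psi(t)$. Moreover $\psi(P_xf)+v=P_x(\psi\circ f)$.
Therefore
\[
\psi(f(x))\le\gamma\,P_x(\psi\circ f)+3\beta(x)\qquad\text{for }x\notin B.
\]
Iterate this inequality along the chain $P$, from $x_0$ until $B$ is hit. On $B$ we
have $\psi\circ f\le2$. Since $f\le\psi\circ f$, the claim follows.
\end{proof}

Let $N_x$ be the number of observed transitions out of $x$. The \emph{empirical
chain} $\hat P$ has for $\hat P_x$ the empirical distribution of their targets. If
$N_x=0$, then $\hat P_x$ is arbitrary.

\begin{theorem}\label{thm:gen-upper}
For Markov chains in the generative model, $O(n^2H\log^2(nH)/\epsilon^2)$ samples
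suffice.
\end{theorem}

\begin{proof}
Take $N$ samples per state. Then $\E(\hat P(x,z)-P(x,z))^2\le P(x,z)/N$.
Lemma~\ref{lem:perturb} with $B=\emptyset$ and~\eqref{eq:sum1} give, for every
state $x_0$,
\[
\E\,e_{\hat P,P}(x_0,x_0)\le3\lambda\sqrt{nH/N}+3nH/N .
\]
This is at most $\epsilon/20$ for some $N=O(nH\log(nH)/\epsilon^2)$. Treat the
second chain in the same way. By~\eqref{eq:plug} and Markov's inequality, each
value $d_{\hat P,\hat Q}(x,y)$ is $\epsilon$-accurate with probability at least
$9/10$. Repeat $O(\log n)$ times and output the median for each pair.
\end{proof}

\begin{theorem}\label{thm:str-upper}
In the stream model, $O(n^2H^{3/2}\sqrt{\log(nH)}/\epsilon^2)$ samples suffice. The
estimate is the distance between the two empirical chains.
\end{theorem}

\begin{proof}
In both variants $\E N_x=M\nu(x)$. We claim that, if $\nu(x)>0$,
\[
\Var(N_x)\le2MH\nu(x)^2/q(x).
\]
For independent transitions this follows from $\Var(N_x)\le M\nu(x)$ and
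$q(x)\le H\nu(x)$. In one episode, the number of transitions out of $x$ is non-zero
with probability $q(x)$. Given that it is non-zero, it is geometric with mean
$H\nu(x)/q(x)$. So its second moment is at most $2H^2\nu(x)^2/q(x)$, and summing
over $M/H$ episodes proves the claim.

Let $B$ consist of the states with $\nu(x)=0$ or $N_x<M\nu(x)/2$. The former have
$q(x)=0$. Chebyshev's inequality thus gives $\E\sum_{x\in B}q(x)\le8nH/M$.

We may generate the data by first drawing, for each $x$, an infinite sequence of
independent samples from $P_x$, and then using them in order. The frequency of $z$
among the first $N$ terms is a reverse martingale in $N$. By Doob's $L^2$
inequality, applied to all $N\ge M\nu(x)/2$,
\[
\E\big[\one[x\notin B]\,(\hat P(x,z)-P(x,z))^2\big]\le\frac{8P(x,z)}{M\nu(x)}.
\]
Lemma~\ref{lem:perturb} and~\eqref{eq:sum2} now yield
\[
\E\,e_{\hat P,P}(x_0,x_0)
\le\frac{16nH}M+3H\Big(\sqrt{\frac8M}\,\frac{2n\sqrt\lambda}{H^{1/4}}+\frac{8n^2}M\Big)
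\le17\sqrt{\frac{\lambda n^2H^{3/2}}M}+\frac{40n^2H}M .
\]
This is at most $\epsilon/20$ for some $M$ of the stated order. Conclude
by~\eqref{eq:plug} and Markov's inequality.
\end{proof}

\section{The rates cannot be improved}

In each lower bound, one system is known and the other is obtained from it by
biasing many transitions slightly. The distance between the two measures the
average size of the biases. We first show that this average is hard to estimate,
and then build systems that amplify it.

\subsection{Hidden biases}

For $\eta\in(0,1]$ and $\theta\in[-1,1]^K$, the \emph{source} $p_\theta$ is the
distribution
\[
p_\theta(i,s)=\frac{1+s\eta\theta_i}{2K},\qquad 1\le i\le K,\quad s=\pm1 .
\]
Put $\|\theta\|=\frac1K\sum_i|\theta_i|$, so that
$\TV(p_\theta,p_0)=\eta\|\theta\|/2$. The next lemma is a moment-matching argument
in the manner of~\cite{LNS99,CL11,CJKL22}. We include a proof of the form that we
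need.

\begin{lemma}\label{lem:priors}
For every $K\ge2$ there are $\alpha=\Omega(\log^{-3/2}K)$ and distributions
$\Pi_0,\Pi_1$ on $[-1,1]^K$ with the following properties.
\begin{enumerate}
\item $\|\theta\|\le2^{-14}\alpha$ under $\Pi_0$, and $\|\theta\|\ge\alpha$ under
$\Pi_1$.
\item Let $N\le K/\eta^2$. Draw $\theta$ from $\Pi_0$ or $\Pi_1$, and then draw $N$
independent samples from $p_\theta$. The two laws of the samples are within total
variation distance $1/10$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L=5+\lceil\log K\rceil$, $b=160\cdot2^{14}\sqrt L$ and $\alpha=1/(bL)$. On the
$L+2$ nodes $0,1,b,2b,\dots,Lb$ define $\omega(v)=\prod_{v'\ne v}(v^2-v'^2)^{-1}$.
These are the coefficients of a divided difference in $v^2$, so
$\sum_v\omega(v)v^{2r}=0$ for $0\le r\le L$. Let $V_0$ have law proportional to
$|\omega|$ on the nodes where $\omega$ has the sign of $\omega(0)$. Define $V_1$ in
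the same way on the other nodes, which include $1$. Then $V_1\ge1$, and $V_0$ and
$V_1$ have the same even moments up to order $2L$. For $1\le j\le L$,
\[
\frac{|\omega(jb)|}{|\omega(0)|}
=\frac{2}{(jb)^2-1}\cdot\frac{L!^2}{(L-j)!\,(L+j)!}\le\frac4{(jb)^2}.
\]
Hence $\E V_0\le\sum_{j\le L}4/(jb)\le8\sqrt L/b=2^{-14}/20$.

Under $\Pi_1$, let the $\theta_i$ be independent copies of $\pm\alpha V_1$ with a
fair sign. Define $\Pi_0'$ in the same way from $V_0$. Let $\Pi_0$ be $\Pi'_0$
conditioned on $\|\theta\|\le2^{-14}\alpha$. Then (1) holds, and
$\TV(\Pi_0,\Pi_0')\le1/20$ by Markov's inequality.

It remains to compare the samples under $\Pi_0'$ and $\Pi_1$. Condition on their
first components, whose law does not depend on $\theta$. Let $N_i$ be the number of
them equal to $i$. The groups of signs belonging to different $i$ are independent.
With respect to the uniform distribution, the $i$th group has density
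\[
\E\prod_{j=1}^{N_i}(1+s_j\eta\theta_i)
=\sum_{I\subseteq\{1,\dots,N_i\}}\eta^{|I|}\,\E\big[\theta_i^{|I|}\big]\prod_{j\in I}s_j .
\]
The moments of $\theta_i$ agree up to order $2L+1$. By Parseval's identity, the two
laws of this group are therefore within total variation distance
$\big(\sum_{r\ge2L+2}\binom{N_i}r\eta^{2r}\big)^{1/2}$. For these $r$ we have
\[
\E\binom{N_i}r\eta^{2r}=\binom Nr\Big(\frac{\eta^2}K\Big)^r\le\frac1{r!}\le4^{-r}.
\]
By Jensen's inequality, the distances of the $K$ groups add up to at most
$K4^{-L}\le1/32$ on average. Finally, $1/32+1/20<1/10$.
\end{proof}

\begin{definition}\label{def:family}
Fix a sampling model, a state set and a cost. A \emph{test family} with parameters
$(J,K,\kappa,\varphi)$, where $\kappa\ge1$, assigns a system $\tau_\theta$ to each
$\eta\in(0,1]$ and each tuple $\theta=(\theta^1,\dots,\theta^J)$ of vectors in
$[-1,1]^K$. It must satisfy two conditions.
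\begin{enumerate}
\item Any $M$ samples from $\tau_\theta$ can be simulated, without knowing
$\theta$, using on average at most $\varphi M$ draws from the sources
$p_{\theta^1},\dots,p_{\theta^J}$.
\item Let $\delta=\max_j\eta\|\theta^j\|/2$. Let $D$ be the maximum of
$d_{\tau_\theta,\tau_0}(x,x)$ over a fixed set of states $x$, which for streams
consists of the initial state. Then
\[
2^{-12}\min(1,\kappa\delta)\le D\le\kappa\delta .
\]
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:family}
Let $K\ge2$ and $\epsilon\le1/(C\log^2K)$. An estimator that is correct on all the
pairs $(\tau_\theta,\tau_0)$ of a test family needs
\[
M=\Omega\Big(\frac{JK\kappa^2}{\varphi\,\epsilon^2\log^3K}\Big)
\]
samples.
\end{proposition}

\begin{proof}
Take $\alpha\le1$ from Lemma~\ref{lem:priors}. We have $2^{15}\epsilon\le\alpha$, so
we may set $\eta=2^{15}\epsilon/(\kappa\alpha)$. If all the $\theta^j$ are drawn
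from $\Pi_0$, then $D\le\epsilon$. If one of them is drawn from $\Pi_1$ instead,
then $\kappa\delta\ge2^{14}\epsilon$ and so $D\ge4\epsilon$. Thus the estimate of
$D$ is at most $2\epsilon$ with probability at least $2/3$ in the first case, and
with probability at most $1/3$ in the second.

Let $N=\lfloor K/\eta^2\rfloor$ and suppose that $\varphi M\le JN/10$. Draw the
$\theta^j$ independently from $\Pi_0$. Some source $j$ is used at most $N/10$ times
on average, and hence more than $N$ times with probability at most $1/10$. Now draw
$\theta^j$ from $\Pi_1$ instead. We can couple the two experiments so that the
first $N$ draws from source $j$ agree with probability at least $9/10$, while the
other sources and all auxiliary randomness are identical. The outputs then agree
with probability at least $4/5$, a contradiction. Hence
$\varphi M>JN/10\ge JK/(20\eta^2)$.
\end{proof}

Until Section~\ref{sec:rewards}, the cost is $\one[x\ne y]$ and $e$ stands for
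$e_{\tau_\theta,\tau_0}$.

\subsection{The generative model}

\begin{theorem}\label{thm:gen-lower}
Let $n\ge C$ and $\epsilon\le1/(C\log^2n)$. In the generative model, every
estimator needs
\begin{enumerate}
\item $\Omega(n^2H/(\epsilon^2\log^3n))$ samples for Markov chains;
\item $\Omega(n^2AH^2/(\epsilon^2\log^5n))$ samples for systems with $A\ge2$
actions.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $m=2^k$ with $n/8<m\le n/4$, and let $K=m$. In both families the $2m$
\emph{outcomes} $(i,s)$ of a source are states.

(1) The outcomes are absorbing. There are $J=m$ further states $v$, each with its
own source. State $v$ stays put with probability $\gamma$, and otherwise moves
according to $p_{\theta^v}$. So $\varphi=1/H$. Let
$\delta_v=\TV(p_{\theta^v},p_0)$. Letting both copies leave $v$ together gives
$e(v,v)\le\delta_v$. Conversely, the laws of the two copies at time $t$ are at
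total variation distance $(1-\gamma^t)\delta_v$. By~\eqref{eq:coupling},
$e(v,v)\ge\gamma\delta_v/(1+\gamma)\ge\delta_v/3$. So this is a test family with
$\kappa=1$, and Proposition~\ref{prop:family} applies.

(2) Add to the outcomes a complete binary tree with $m$ leaves. At an inner node,
the first action leads to the left child and the other actions to the right child.
At a leaf $v$, action $a$ leads to an outcome drawn from $p_{\theta^{v,a}}$. At an
outcome, the first action stays put and the other actions lead to the root. Thus
$J=mA$ and $\varphi=1$.

Let $D$ be the maximum of $e(v,v)$ over the leaves. The root is at distance
$\gamma^kD$ from its copy, and each outcome is at distance $\gamma^{k+1}D$ from its
copy. Distinct outcomes are at distance $1$, because of the first action. Maximal
couplings are therefore optimal at the leaves, and
\[
D=\gamma\big(\delta+(1-\delta)\gamma^{k+1}D\big).
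\]
Put $\kappa=1/(1-\gamma^{k+2})\ge H/(k+2)$. Then
$D=\gamma\kappa\delta/(1+\gamma^{k+2}\kappa\delta)$, which lies between
$\frac14\min(1,\kappa\delta)$ and $\kappa\delta$. Apply
Proposition~\ref{prop:family} again.
\end{proof}

\subsection{A clock that cannot be synchronised}

In a chain there is no action that makes a disagreement permanent. We use timing
instead: a Markovian coupling cannot correlate two random choices that are made at
different steps. It is classical that tail exponent $1/2$ is the threshold at which
two independent renewal processes start to have infinitely many common points, see
e.g.~\cite{AB16}. The following chain imitates a renewal process with this exponent
using few states.

\begin{definition}
Let $k,\ell\ge1$. Put $s_j=4^{-j}$ and $\pi_j=2^{-j-1}$ for $0\le j<k$, and put
$s_k=0$ and $\pi_k=2^{-k}$. The \emph{clock} has states $(j,i)$, with \emph{level}
$j\in\{0,\dots,k\}$ and \emph{position} $i\in\mathbb Z/\ell$. Let $h(j,0)=s_j$, and
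$h(j,i)=0$ for $i\ne0$. From $(j,i)$, the clock \emph{restarts} with probability
$h(j,i)$: it draws a new level from $\pi$ and an independent uniform position.
Otherwise it moves to $(j,i-1)$.
\end{definition}

After a restart at level $j<k$, the time until the next restart has law
\[
f_j(t)=\frac{s_j}\ell\,(1-s_j)^{\lfloor(t-1)/\ell\rfloor},\qquad t\ge1 .
\]
So the gaps between restarts have law $f=\sum_{j<k}\pi_jf_j$, of total mass
$1-2^{-k}$.

\begin{lemma}\label{lem:clock}
Let $\ell\ge Ck^3$. Under every Markovian coupling, two clocks started in distinct
states never meet with probability at least $1/4$.
\end{lemma}

\begin{proof}
Assume first that the initial positions differ. Let $\xi$ and $\xi'$ be
\emph{independent} clocks with these initial states, and put
\[
I=\sum_{t\ge0}\E\min\big(h(\xi_t),h(\xi'_t)\big).
\]

\emph{Step 1: $I$ is small.}
Let $a(t)=\E\sqrt{h(\xi_t)}$, and define $a'$ likewise, so that
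$I\le\sum_ta(t)a'(t)$. Write $a=a_0+a_1$, where $a_0(t)$ is the contribution of the
event that no restart has occurred before time $t$. Since the initial positions
differ, $a_0$ and $a_0'$ have disjoint supports. If the initial level is $j$, then
$\|a_0\|_2^2=\sum_{r\ge0}s_j(1-s_j)^{2r}\le1$.

Let $u(t)$ be the probability of a restart at time $t$. Then
$u=u_0*\sum_{r\ge0}f^{*r}$, where $u_0$ is the possibly defective law of the first
restart. Decomposing according to the latest restart gives
\[
a_1=\sum_{j<k}\frac{\pi_j}{\sqrt{s_j}}\;u*f_j=\frac12\sum_{j<k}u*f_j .
\]

We bound this with the Fourier series
$\hat f(\omega)=\sum_tf(t)\exp(\mathrm it\omega)$, for $|\omega|\le\pi$. We have
\[
\mathrm{Re}\,(1-\hat f(\omega))=2^{-k}+\sum_tf(t)(1-\cos t\omega).
\]
Let $j<k$ and $T_j=\ell4^j$. For $1\le t\le T_j$ we have
$f(t)\ge\pi_j/(\mathrm eT_j)$. If $|\omega|\ge2\pi/T_j$, then
$|\sum_{t=1}^{T_j}\cos t\omega|\le\pi/|\omega|\le T_j/2$. Hence
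\[
|1-\hat f(\omega)|\ge\frac{\pi_j}{2\mathrm e}\ge\frac{2^{-j}}{11}
\qquad\text{for }|\omega|\ge2\pi/T_j .
\]
Also $|1-\hat f(\omega)|\ge2^{-k}$ for all $\omega$. For $1\le j\le k$, the set
$|\omega|<2\pi/T_{j-1}$ has normalised measure $8\cdot4^{-j}/\ell$. Moreover
$|\hat u_0|\le1$, $|\hat f_i|\le1$ and $\|f_i\|_2^2\le1/\ell$ for $i<k$. So
Parseval's identity gives
\[
\|u*f_i\|_2^2
\le\frac1{2\pi}\int_{-\pi}^{\pi}\frac{|\hat f_i|^2}{|1-\hat f|^2}\,d\omega
\le121\Big(\frac1\ell+\frac{8k}\ell\Big)\le\frac{33^2k}\ell .
\]
Thus $\|a_1\|_2$ and $\|a_1'\|_2$ are at most $\zeta=17\sqrt{k^3/\ell}$, and
$I\le2\zeta+\zeta^2\le1/10$.

\emph{Step 2: independent clocks rarely meet.}
Suppose that they meet at a level $j<k$. From then on they pass through $(j,0)$
together until one of them restarts. On average this adds at least
$\sum_{r\ge0}s_j(1-s_j)^{2r}\ge\frac12$ to the sum defining $I$. So such a meeting
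has probability at most $2I$.

The position plus the time, modulo $\ell$, is constant between restarts. Its final
value is uniform, unless the clock starts at level $k$. A meeting at level $k$
requires equal final values, so it has probability at most $1/\ell$.

\emph{Step 3: every coupling is close to the independent one.}
Consider a pair of states $(x,y)$, say with $h(x)\le h(y)$. Any coupling of their
transitions is within total variation distance $h(x)$ of the law in which the first
clock does not restart and the second moves as usual. So any two couplings are
within $2\min(h(x),h(y))$ of each other.

We can therefore run a given Markovian coupling alongside the independent one, so
that they ever differ with probability at most $2I$. Under the given coupling, the
clocks then meet with probability at most $4I+1/\ell\le1/2$.

\emph{Step 4: equal initial positions.}
Now the levels differ, say $j<j'$, so $s_{j'}\le s_j/4$. The clocks pass through
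position $0$ together. At each passage, the probability that they do not move on to
$(j,-1)$ and $(j',-1)$ is at most $s_j+s_{j'}\le\frac54s_j$. The probability that
their positions become different is at least
$(s_j-s_{j'})(1-1/\ell)\ge\frac58s_j$. So with probability at least $1/2$ they
reach different positions without having met. From there, Step~3 applies.
\end{proof}

\subsection{Sample streams}

We now hide the biases in the restarts of the clock. There are about $\sqrt H$
restarts, so the biases are amplified by $\sqrt H$. Yet only a fraction
$1/\sqrt H$ of the samples reveal anything about them.

\begin{theorem}\label{thm:str-lower}
Let $n\ge C\log^4H$ and $\epsilon\le1/(C\log^2n)$. In the stream model, every
estimator needs $\Omega(n^2H^{3/2}/(\epsilon^2\log^6(nH)))$ samples.
\end{theorem}

\begin{proof}
Let $k=\lceil\frac12\log H\rceil$ and $m=\lfloor n/8\rfloor$. Let $\ell$ be the
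least even integer above $C_0(k^3+\log n)$, for a large absolute constant $C_0$
chosen before the $C$ of the statement. We build a test family with $J=1$ and
$K=m^2$.

\emph{The chain.}
Let $U$ and $Z$ be two copies of $\{1,\dots,m\}\times\{\pm1\}$. By Hoeffding's
inequality applied to random words, there are $m$ binary words $v_b$ of length
$\ell/2$ with pairwise Hamming distances in $[\ell/8,3\ell/8]$. Put
$I_{(b,+1)}=\{2t+v_b(t)\mid0\le t<\ell/2\}$, and let $I_{(b,-1)}$ be its complement
in $\mathbb Z/\ell$. The uniform distributions on the sets $I_z$, for $z\in Z$, are
at pairwise total variation distance at least $1/4$. Their average is uniform.

The chain $\tau_\theta$ has as states the elements of $U$ and $Z$, and the pairs
$(j,i)$ with $0\le j\le k$ and $i\in\mathbb Z/3\ell$. That makes
$4m+3\ell(k+1)\le n$ states. It starts at $x_0=(0,0)$ and moves as follows.
\begin{itemize}
\item From $(j,i)$ it goes to $(j,i-1)$, except that from $(j,0)$ it goes with
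probability $s_j$ to a uniform element of $U$.
\item From $(a,s)\in U$ it goes to $(b,s')\in Z$ with probability
$(1+ss'\eta\theta_{ab})/(2m)$.
\item From $z\in Z$ it goes to $(j,3i)$, where $j$ has law $\pi$ and $i$ is
independent and uniform in $I_z$.
\end{itemize}
The matrix from $U$ to $Z$ is doubly stochastic. Hence the law of $X_t$ does not
depend on $\theta$, and its restrictions to $U$ and to $Z$ are uniform. Identifying
$(j,3i)$ with $(j,i)$, the process $\xi_t=X_{3t}$ is the clock, for every $\theta$.

For $u\in U$, let $\delta_u$ be the total variation distance between its transition
and the uniform distribution on $Z$. The average of the $\delta_u$ is $\delta$.

\emph{The parameters.}
Let $\kappa=\sum_t\gamma^{3t}\,\E h(\xi_t)$ be the discounted number of restarts.
The clock restarts at once from $x_0$. So $\kappa\ge1$, and no other initial state
gives a larger value. The mean of $f_j$ is at most $\ell4^j$, and
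$\sqrt H\le2^k\le2\sqrt H$. Therefore
\[
\frac1\kappa=1-\sum_t\gamma^{3t}f(t)\le2^{-k}+\frac3H\sum_{j<k}\pi_j\ell4^j
\le2^{-k}+\frac{3\ell2^k}{2H}\le\frac{4\ell}{\sqrt H}.
\]
Only the transitions out of $U$ depend on $\theta$. Such a transition, with its
uniform starting point, is simulated by one draw $((a,b),ss')$ from $p_\theta$ and
a fair sign $s$. Since $\nu(U)=\gamma\kappa/H$, we can take $\varphi=\kappa/H$ in
both variants of the stream model.

\emph{The upper bound on $D=e(x_0,x_0)$.}
Couple $\tau_\theta$ and $\tau_0$ maximally as long as they agree. They can first
differ only at a time $3t+2$, and they do so with probability at most
$\delta\,\E h(\xi_t)$. The cost from then on is at most $\gamma^{3t+2}$. Hence
$D\le\kappa\delta$.

\emph{The lower bound on $D$.}
Let $(X,Y)$ be an optimal Markovian coupling of $\tau_\theta$ and $\tau_0$. Let $T$
be the first $t$ with $X_{3t}\ne Y_{3t}$, and put $r=\E\gamma^{3T}$. Seen at every
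third step, $(X,Y)$ is a Markovian coupling of two clocks. These steps carry at
least one third of the discounted cost of staying apart forever. So
Lemma~\ref{lem:clock} gives $D\ge r/12$.

Suppose that $X_{3t}=Y_{3t}$ and $X_{3t+1}=u\in U$. We claim that
$X_{3t+3}\ne Y_{3t+3}$ with probability at least $\delta_u/4$, whatever the value
of $Y_{3t+1}$. If $Y_{3t+1}\in U$, the two copies enter different states of $Z$
with probability at least $\delta_u$. From there they move to different states with
probability at least $1/4$. If $Y_{3t+1}\notin U$, then $Y_{3t+3}$ is determined,
and $X_{3t+3}$ equals it with probability at most $2/\ell$. This proves the claim.

Each $u\in U$ is entered with conditional probability $h(\xi_t)/|U|$. Hence
\[
r\ge\frac\delta4\sum_t\gamma^{3t+3}\,\E\big[h(\xi_t)\one[T>t]\big]
\ge\frac\delta{32}\,(\kappa-\kappa r).
\]
The second inequality uses the strong Markov property at time $T$: the restarts
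from time $T$ on contribute at most $r\kappa$ to $\kappa$. It follows that
$r\ge\min(1,\kappa\delta)/33$, and so $D\ge\min(1,\kappa\delta)/396$.

We have a test family, and Proposition~\ref{prop:family} gives
$M=\Omega(m^2H\kappa/(\epsilon^2\log^3n))$. Finally, $\kappa\ge\sqrt H/(4\ell)$ and
$\ell=O(\log^3(nH))$.
\end{proof}

\subsection{Binary rewards}\label{sec:rewards}

So far the cost has distinguished all states. This is not the source of the
difficulty.

\begin{proposition}
Let $H\ge C\log n$ and, for streams, $n\ge C\log n\,\log^4H$. Up to further factors
polylogarithmic in $n$, Theorems~\ref{thm:gen-lower} and~\ref{thm:str-lower} hold
for costs of the form $|r(x)-r(y)|$, where $r$ takes values in $\{0,1\}$.
\end{proposition}

\begin{proof}
For some $b=O(\log n)$ there are $n$ binary words of length $b$ at pairwise Hamming
distance at least $b/4$. The discount $\gamma^b$ is at least $1/2$, and its horizon
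lies between $H/b$ and $H$. Take one of the three test families for this discount
and for $\lfloor n/b\rfloor$ states, and give each state $x$ its own word $v_x$.

Replace $x$ by a deterministic path $(x,0),\dots,(x,b-1)$ with rewards
$r(x,i)=v_x(i)$. The last state of the path takes the transitions of $x$, to first
states of paths. With discount $\gamma$, the distances between first states satisfy
the fixpoint equation of the old systems with discount $\gamma^b$ and cost
\[
c(x,y)=\sum_{i<b}\gamma^i\,|v_x(i)-v_y(i)|\Big/\sum_{i<b}\gamma^i .
\]
This cost lies between $\frac18\one[x\ne y]$ and $\one[x\ne y]$. So $D$ does not
increase, and it decreases by a factor of at most $8$. Since $8\cdot396<2^{12}$,
condition (2) of Definition~\ref{def:family} still holds. Condition (1) holds with
the same $\varphi$, because the occupancy of a path equals that of the state it
replaces. Apply Proposition~\ref{prop:family}.
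\end{proof}

By taking the disjoint union of $\tau_\theta$ and $\tau_0$, the generative lower
bounds also apply to the metric of~\cite{FPP04} on a single system.

\section{Concluding remarks}

We have found the number of samples needed to estimate bisimulation metrics, up to
logarithmic factors. The horizon enters with exponent $1$ for chains with a
generative model, $3/2$ for chains observed through streams, and $2$ in the
presence of actions. For distances scaled to $[0,H]$, as is common in reinforcement
learning, the exponents are $3$, $7/2$ and $4$.

Some questions remain. We have not matched the logarithmic factors. Our lower
bounds do not cover $\epsilon$ larger than order $1/\log^2n$, nor streams with fewer
than order $\log^4H$ states. In the generative model they concern all pairs of
states together, and a single pair may need fewer samples.

\end{document}
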